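\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\let\eps\varepsilon
\let\phi\varphi
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\back}{back}
\DeclareMathOperator{\fb}{fb}

\title{The oriented discrepancy of powers of Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freschi and Lo showed that an oriented graph with $n$ vertices and minimum
degree $n-d\ge n/2$ has a Hamilton cycle with at most $d$ backward arcs, and
asked for the corresponding bound for powers of Hamilton cycles. We answer this
question asymptotically. For every power, blow-ups of tournaments are
asymptotically extremal, and the bound is a piecewise linear function defined by
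linear programmes. For squares we find this function explicitly: the optimal
bound on the number of backward arcs is
\[
 \max\big\{3d,\ \tfrac12\min(8d,n+d),\ \tfrac12\min(9d,n)\big\}+o(n)
\]
for all $d\le n/3$. Thus, in contrast with ordinary Hamilton cycles, transitive
orientations cease to be extremal when the minimum degree is large.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many theorems of extremal graph theory give a minimum degree at which a spanning
subgraph has to appear. The model is Dirac's theorem~\cite{Dir}, by which a graph
$G$ on $n\ge3$ vertices with $\delta(G)\ge n/2$ is Hamiltonian. P\'osa and
Seymour conjectured an extension to the $k$th power of a Hamilton cycle, in which
each vertex is joined to the next $k$ vertices of a cyclic ordering of $V(G)$. We
call this graph a \emph{Hamilton $k$-cycle}. For large graphs the conjecture was
proved in the 1990s.

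\begin{theorem}[Koml\'os, S\'ark\"ozy \& Szemer\'edi~\cite{KSS}]\label{thm:KSS}
For every $k$ and all sufficiently large $n$, each $n$-vertex graph $G$ with
$\delta(G)\ge\frac{k}{k+1}n$ has a Hamilton $k$-cycle.
\end{theorem}

Above such a threshold there are many copies of the subgraph, and one may look
for a copy that is biased with respect to a given labelling of the edges. For
edge colourings this discrepancy problem was studied by Balogh, Csaba, Jing and
Pluh\'ar~\cite{BCJP} in the case of Hamilton cycles, and by Brada\v{c}~\cite{Bra}
in the case of their powers.

Gishboliner, Krivelevich and Michaeli~\cite{GKM} introduced the version for
orientations. The minimum degree $\delta(G)$ of an oriented graph $G$, its paths
and its cycles will always be those of the underlying graph. Once a cycle is
given a direction of travel, each arc of the cycle or of its $k$th power points
\emph{forward} or \emph{backward}. The following theorem was conjectured, and
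proved approximately, in~\cite{GKM}.

\begin{theorem}[Freschi \& Lo~\cite{FL}]\label{thm:FL}
Each oriented graph $G$ on $n\ge3$ vertices with $\delta(G)\ge n-d\ge n/2$ has a
Hamilton cycle with at most $d$ backward arcs.
\end{theorem}

Freschi and Lo asked for an analogue for powers of Hamilton cycles. For large $n$
and $1\le d\le n/(k+1)$, let $\beta_k(n,d)$ be the least integer such that each
$n$-vertex oriented graph with minimum degree at least $n-d$ has a Hamilton
$k$-cycle with at most $\beta_k(n,d)$ backward arcs. Equivalently,
$kn-\beta_k(n,d)$ is the number of arcs in one direction that can be guaranteed.
The closest earlier work is that of Chang, Cheng, Wang, Wei and Yan~\cite{CCWWY},
who gave a lower bound on this number for $k=2$ in terms of $n$ and the minimum
degree. Our aim is to determine $\beta_k(n,d)$ asymptotically over the whole
range of $d$, which to our knowledge has not been done for any $k\ge2$.

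Two examples suggest different answers for squares. Theorem~\ref{thm:FL} is tight
for a \emph{blow-up} of a transitive tournament, in which the vertices are
replaced by independent sets of size $d$. The same graph forces $3d$ backward
arcs in a squared Hamilton cycle, so one might hope that $\beta_2(n,d)$ is about
$3d$. On the other hand, a tournament need not contain the square of a directed
path on more than $\lceil 2n/3\rceil$ vertices. This is shown by a sequence of
directed triangles with all other arcs pointing forward, and Dragani\'c et
al.~\cite{DDF} proved that no tournament is worse. So one might fear that
linearly many backward arcs are needed even when $d=1$. Neither is the case.
Define
\begin{equation}\label{eq:b}
 b(n,d):=\begin{cases}
 3d & \text{if } n/5\le d\le n/3,\\
 (n+d)/2 & \text{if } n/7\le d\le n/5,\\
 4d & \text{if } n/8\le d\le n/7,\\
 n/2 & \text{if } n/9\le d\le n/8,\\
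 9d/2 & \text{if } d\le n/9.
 \end{cases}
\end{equation}
This is the maximum of $3d$, $\frac12\min(8d,n+d)$ and $\frac12\min(9d,n)$.

\begin{theorem}\label{thm:square}
For every $\nu>0$ there is $n_0$ such that for all $n\ge n_0$ and $1\le d\le n/3$
we have
\[ b(n,d)\le\beta_2(n,d)\le b(n,d)+\nu n. \]
\end{theorem}

We deduce this from a theorem about all powers, for which we need some
definitions. A \emph{closed $k$-walk} in an oriented graph $R$ is a cyclic
sequence $W=(w_1,\dots,w_\ell)$ such that $w_i$ and $w_{i+j}$ are adjacent, and
so distinct, for all $i\in[\ell]$ and $j\in[k]$. Let $\back(W)$ be the number of
these pairs $(i,j)$ for which the arc goes from $w_{i+j}$ to $w_i$. A weighting
$y\colon V(R)\to\mathbb R$ is \emph{admissible} if
\[ y(w_1)+\dots+y(w_\ell)\le\back(W) \]
for every closed $k$-walk $W$. For an integer $m\ge k+1$ and $\theta\in[0,1]$ let
\begin{equation}\label{eq:phi}
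 \phi_k(m+\theta):=\max\big(y(v_1)+\dots+y(v_m)+\theta y(v_{m+1})\big),
\end{equation}
where the maximum is over all tournaments on $v_1,\dots,v_{m+1}$ and their
admissible weightings. We shall see that this is a maximum over finitely many
finite linear programmes, and that it defines a continuous function on
$[k+1,\infty)$.

\begin{theorem}\label{thm:power}
For every $k\ge2$ and $\nu>0$ there is $n_0$ such that for all $n\ge n_0$ and
$1\le d\le n/(k+1)$ we have
\[ d\,\phi_k(n/d)\le\beta_k(n,d)\le d\,\phi_k(n/d)+\nu n. \]
The function $\phi_k$ is piecewise linear, equals $\binom{k+1}2$ on $[k+1,k+2]$,
and is everywhere at most $2^{Ck}$, where $C$ is an absolute constant.
\end{theorem}

The \emph{extremal graphs} for Theorem~\ref{thm:power} can be read off
from~\eqref{eq:phi}. Write $n/d=m+\theta$, take an optimal tournament and
weighting, and blow up $v_1,\dots,v_m$ to size $d$ and $v_{m+1}$ to size
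$\theta d$. The resulting graph has minimum degree at least $n-d$. Each of its
Hamilton $k$-cycles projects to a closed $k$-walk of weight $d\,\phi_k(n/d)$, and
so has at least this many backward arcs.

For Theorem~\ref{thm:square} we need two explicit graphs besides the transitive
one. Both consist of a sequence of blocks, with all arcs present from earlier
blocks to later ones. A \emph{cyclic block} is a blow-up of a directed triangle,
and the last block $Z$ is a blow-up of a transitive tournament. All classes of
these blow-ups have size at most $d$ and may be empty.
\begin{itemize}
\item $G_2(n,d)$ has blocks $I,B_1,B_2,Z$, where $I$ is an independent set of
size $d$, and $B_1,B_2$ are cyclic blocks with $\min(6d,n-d)$ vertices in total.
\item $G_3(n,d)$ has blocks $B_1,B_2,B_3,Z$, where the $B_i$ are cyclic blocks
with $\min(9d,n)$ vertices in total.
\end{itemize}
The size of $Z$ is chosen to give $n$ vertices. Both graphs have minimum degree
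at least $n-d$. We count their backward arcs in Section~\ref{sec:ext}.

\section{Main lemmas and proofs of Theorems~\ref{thm:square}
and~\ref{thm:power}}\label{sec:main}

We use the Regularity Method to pass from Hamilton $k$-cycles to fractional
covers by closed $k$-walks. Linear programming duality then confines the problem
to a single clique of the reduced graph, that is, to a tournament. For $k=2$ we
solve the remaining problem with median orders. In this section we state the
lemmas for these steps and derive the two theorems from them.

\smallskip
\paragraph{\bf Notation.}
We write $u\to v$, and say that $u$ \emph{beats} $v$, if $uv$ is an arc. We write
$A\Rightarrow B$ if each vertex of $A$ beats each vertex of $B$. A
\emph{$k$-path} is the $k$th power of a path, with no condition on directions.
For a weighting $y$, the total weight of a set or graph $X$ is $y(X)$.

\smallskip
\paragraph{\bf Closed walks and weightings.}
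For an oriented graph $R$ on $t$ vertices, let $\fb_k(R)$ be the supremum of
$y(R)$ over all admissible weightings $y$.

Consider the auxiliary digraph whose vertices are the ordered $k$-cliques of $R$,
in which each ordered clique $(w_0,\dots,w_k)$ is an arc from
$(w_0,\dots,w_{k-1})$ to $(w_1,\dots,w_k)$. Its closed directed walks are the
closed $k$-walks of $R$. Both the weight of $W$ and $\back(W)$ are sums over the
auxiliary arcs used, and a closed directed walk decomposes into directed cycles.
Hence it suffices to check admissibility for closed $k$-walks of length at most
$t^k$, which we call \emph{short}. So $\fb_k(R)$ is the value of a finite linear
programme. If it is finite, then duality gives numbers $\lambda_W\ge0$, indexed
by the short walks, such that
\begin{equation}\label{eq:dual}
 \sum_W\lambda_W\back(W)=\fb_k(R)
 \qquad\text{and}\qquad
 \sum_W\lambda_W\,m_W(v)=1
\end{equation}
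for all $v\in V(R)$. Here $m_W(v)$ is the number of times that $v$ occurs in $W$.

\begin{lemma}\label{lem:phi}
Let $k\ge2$, and let $m\ge k+1$ be an integer.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{phi:a} The function $\phi_k$ is well defined and continuous. On
$[m,m+1]$ it is convex and has finitely many linear pieces. Moreover, $\phi_k(m)$
is the maximum of $\fb_k(T)$ over tournaments $T$ on $m$ vertices.
\item\label{phi:b} We have $\binom{k+1}2\le\phi_k\le2^{Ck}$ for an absolute
constant $C$, with equality on the left throughout $[k+1,k+2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a tournament $T$ in~\eqref{eq:phi} and put $T':=T-v_{m+1}$. The objective
equals $(1-\theta)y(T')+\theta y(T)$. It is bounded above, since cyclic orderings
of $T'$ and of $T$ are closed $k$-walks. Its maximum over the polyhedron of
admissible weightings is therefore a continuous, convex and piecewise linear
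function of $\theta$. At $\theta=1$ it equals $\fb_k(T)$. At $\theta=0$ it equals
$\fb_k(T')$, because there are only finitely many constraints, so an admissible
weighting of $T'$ extends to $T$ if we make $y(v_{m+1})$ sufficiently negative.
Taking the maximum over $T$ gives~\ref{phi:a}.

For the lower bound in~\ref{phi:b}, let $v_i\to v_j$ whenever $i<j$, and put
$y(v_i):=\max(k+1-i,0)$. An occurrence of $v_i$ in a closed $k$-walk is preceded
by $k$ distinct vertices, at most $i-1$ of which beat $v_i$. So $y$ is
admissible, and $\phi_k\ge\binom{k+1}2$.

By convexity it suffices to prove the upper bounds at integers. If $m=k+1$, then
in a cyclic ordering $W$ each pair of vertices is counted once in each order, so
$\back(W)=\binom{k+1}2$. If $m=k+2$, let $W$ follow a directed Hamilton path.
Each non-consecutive pair is counted in both orders, and at most one consecutive
pair is backward. Thus $\back(W)\le\binom{k+2}2-(k+2)+1=\binom{k+1}2$.

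Finally, Gir\~ao, Kor\'andi and Scott~\cite{GKS} proved that every tournament can
be partitioned into at most $2^{ck}$ $k$th powers of directed paths, where $c$ is
an absolute constant. Concatenating these gives a cyclic ordering $W$ with
$\back(W)\le\binom{k+1}22^{ck}$.
\end{proof}

The next lemma is the reason that blow-ups of tournaments are extremal. Choosing
a clique greedily against a dual weighting is the usual way to prove fractional
versions of the Hajnal--Szemer\'edi theorem; see for example~\cite{KM}.

\begin{lemma}[Clique Lemma]\label{lem:clique}
Let $R$ be an oriented graph on $t$ vertices with $\delta(R)\ge t-D$, where $D$
is an integer and $1\le D\le t/(k+1)$. Then $\fb_k(R)\le D\,\phi_k(t/D)$.
\end{lemma}

\begin{proof}
Let $y$ be admissible, and list the vertices as $u_1,\dots,u_t$ in order of
non-increasing weight. Put $M:=\lceil t/D\rceil$. For $i=1,\dots,M$ let $v_i$ be
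the first vertex of the list that is adjacent to all of $v_1,\dots,v_{i-1}$. Each
of these excludes at most $D$ vertices, itself included. So $v_i$ exists and is
among the first $(i-1)D+1$ vertices. Hence $y(u_j)\le y(v_i)$ for all
$j>(i-1)D$, and
\[
 y(R)\le D\big(y(v_1)+\dots+y(v_{M-1})\big)+\big(t-(M-1)D\big)y(v_M).
\]
The restriction of $y$ to the tournament on $v_1,\dots,v_M$ is admissible, so the
right-hand side is at most $D\,\phi_k(t/D)$.
\end{proof}

\paragraph{\bf The Regularity Method.}
A bipartite graph with parts $X,Y$ is \emph{$\eps$-regular} if its density
differs by at most $\eps$ from the density between any $X'\subseteq X$ and
$Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. An oriented graph $R$
is an \emph{$(\eps,\rho)$-reduced graph} of an $n$-vertex oriented graph $G$ if
the following hold. The vertices of $R$, called \emph{clusters}, are disjoint
subsets of $V(G)$ of equal size which cover all but at most $\eps n$ vertices.
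For each arc $XY$ of $R$, the arcs of $G$ from $X$ to $Y$ form an $\eps$-regular
bipartite graph of density at least $\rho$.

\begin{lemma}[Regularity Lemma]\label{lem:reg}
For all $0<\eps<\rho<1$ and $t_0$ there is $t_1$ such that, for large $n$, every
$n$-vertex oriented graph $G$ has an $(\eps,\rho)$-reduced graph $R$ on $t$
vertices with $t_0\le t\le t_1$ and $\delta(R)\ge(\delta(G)/n-5\rho)t$.
\end{lemma}

This follows from the degree form of the regularity lemma for digraphs of Alon
and Shapira~\cite{AS} (see~\cite[Section~4]{DHL}). That lemma discards fewer than
$2(\rho+\eps)n$ arcs at each vertex, after which the clusters are independent and
each ordered pair of clusters is $\eps$-regular with density $0$ or at least
$\rho$. If both directions survive between two clusters, we keep either one.

The next lemma turns a solution of~\eqref{eq:dual} into a Hamilton $k$-cycle.
Winding long $k$-paths around pieces of a reduced graph and then joining them is
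a standard technique; see~\cite{KSS}, or the embedding lemma for connected
triangle factors of Allen, B\"ottcher and Hladk\'y~\cite{ABH}. As we have to keep
track of directions, we give a proof in the appendix.

\begin{lemma}[Embedding Lemma]\label{lem:emb}
For all $k\ge2$ and $\gamma,\eta,\rho>0$ there is $\eps\in(0,\rho)$ such that the
following holds for every $t_1$ and all sufficiently large $n$. Let $G$ be an
$n$-vertex oriented graph with $\delta(G)\ge(\frac k{k+1}+\gamma)n$. Let $R$ be
an $(\eps,\rho)$-reduced graph of $G$ on $t\le t_1$ vertices with
$\fb_k(R)<\infty$. Then $G$ has a Hamilton $k$-cycle with at most
$\fb_k(R)\,n/t+\eta n$ backward arcs.
\end{lemma}

\paragraph{\bf Tournaments and extremal graphs.}
For squares we need the following two lemmas, which are proved in
Sections~\ref{sec:median} and~\ref{sec:ext}.

\begin{lemma}[Tournament Lemma]\label{lem:tour}
Every tournament $T$ on $m\ge3$ vertices satisfies
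\[
 \fb_2(T)\le\begin{cases}
 3 & \text{if } m\le5,\\
 7/2 & \text{if } m=6,\\
 4 & \text{if } m\in\{7,8\},\\
 9/2 & \text{if } m\ge9.
 \end{cases}
\]
\end{lemma}

\begin{lemma}[Extremal Lemma]\label{lem:ext}
Let $n\ge5$ and $1\le d\le n/3$. Each Hamilton $2$-cycle of $G_2(n,d)$ has at
least $\frac12\min(8d,n+d)$ backward arcs, and each Hamilton $2$-cycle of
$G_3(n,d)$ has at least $\frac12\min(9d,n)$.
\end{lemma}

\paragraph{\bf Proofs of the theorems.}
We treat general powers first.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
The lower bound was shown in Section~\ref{sec:intro}, and the properties of
$\phi_k$ in Lemma~\ref{lem:phi}. For the upper bound put
$f(\alpha):=\alpha\,\phi_k(1/\alpha)$ and $f(0):=0$. Since $\phi_k$ is continuous
and bounded, $f$ is uniformly continuous on $[0,\frac1{k+1}]$.

We may assume $\nu<1$. Set $\gamma:=\nu/k^2$ and $\eta:=\nu/2$. Choose
$0<\rho\le\gamma/6$ such that $f$ varies by at most $\nu/2$ on intervals of
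length $6\rho$. Take $\eps$ from Lemma~\ref{lem:emb}, take $t_1$ from
Lemma~\ref{lem:reg} with $t_0:=\lceil1/\rho\rceil$, and let $n$ be large. Let $G$
be an $n$-vertex oriented graph with $\delta(G)\ge n-d$.

Suppose first that $d>(\frac1{k+1}-\gamma)n$. Theorem~\ref{thm:KSS} gives a
Hamilton $k$-cycle. In one of its two directions the number of backward arcs is
at most
\[ \frac{kn}2\le\binom{k+1}2(d+\gamma n)\le d\,\phi_k(n/d)+\nu n. \]

Otherwise let $R$ be the reduced graph given by Lemma~\ref{lem:reg}, and put
$D:=\lceil(d/n+5\rho)t\rceil$. Then $\delta(R)\ge t-D$ and
$d/n\le D/t\le d/n+6\rho\le\frac1{k+1}$. Lemma~\ref{lem:clique} gives
\[ \fb_k(R)/t\le f(D/t)\le f(d/n)+\nu/2. \]
By Lemma~\ref{lem:emb} there is a Hamilton $k$-cycle with at most
$f(d/n)n+\nu n$ backward arcs, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Theorem~\ref{thm:power} and Lemma~\ref{lem:phi}\ref{phi:b} give
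$\beta_2(n,d)\ge3d$. Together with Lemma~\ref{lem:ext}, this shows
$\beta_2(n,d)\ge b(n,d)$.

By~\eqref{eq:b}, the ratio $b(n,d)/d$ is a function of $n/d$ which is linear
between consecutive integers. Its values at the integers are the bounds in
Lemma~\ref{lem:tour}. By Lemma~\ref{lem:phi}\ref{phi:a} we therefore have
$d\,\phi_2(n/d)\le b(n,d)$, and Theorem~\ref{thm:power} gives the upper bound.
\end{proof}

\section{Median orders and the proof of Lemma~\ref{lem:tour}}\label{sec:median}

Throughout this section $k=2$, and $T$ is a tournament on $m$ vertices. A
\emph{forward walk} is a sequence $w_1,\dots,w_\ell$, possibly with repetitions,
in which each term beats the next two, as far as these exist. Closing up a
forward walk creates at most three backward pairs. We shall cover every vertex
twice with three forward walks, which explains the constant $9/2$. For $m\le8$ we
do better by using, in addition, closed walks which go round a directed triangle
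and visit other vertices in between.

A \emph{median order} of $T$ is an ordering $x_1,\dots,x_m$ of its vertices with
as many forward arcs as possible. Three consecutive vertices which form a
directed triangle are a \emph{cyclic triple}, and to \emph{rotate} this triple is
to permute it cyclically. If $e$ lies in a specified directed triangle, we name
the other two vertices so that $e\to e^+\to e^-\to e$. Reversing all arcs, and
reading all orders and walks backwards, preserves median orders and
admissibility. We refer to this as \emph{mirror symmetry}.

Parts~\ref{med:a}--\ref{med:c} of the following proposition, and the idea of
rotating cyclic triples to find squared paths, are taken from Dragani\'c et
al.~\cite{DDF}.

\begin{proposition}\label{prop:med}
Let $x_1,\dots,x_m$ be a median order of $T$, and let $A$ be any cyclic triple
in it.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{med:a} We have $x_i\to x_{i+1}$ for all $i<m$.
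\item\label{med:b} Rotating $A$ gives a median order. The vertex just before $A$
beats all of $A$, and all of $A$ beats the vertex just after $A$. If a cyclic
triple $B$ directly follows $A$, then $A\Rightarrow B$.
\item\label{med:c} The vertex two places after $A$ beats at most one vertex of
$A$. The vertex two places before $A$ is beaten by at most one vertex of $A$.
\item\label{med:d} If exactly one vertex separates $A$ from a later cyclic triple
$B$, then there are three disjoint arcs from $A$ to $B$.
\item\label{med:e} Some median order of $T$ has pairwise disjoint cyclic triples.
\end{enumerate}
\end{proposition}

\begin{proof}
If~\ref{med:a} failed, exchanging $x_i$ and $x_{i+1}$ would gain a forward arc.
Each rotation of $A$ has two forward arcs inside $A$ and so is a median order.
The rest of~\ref{med:b} follows by applying~\ref{med:a} to all rotations.

For~\ref{med:c}, let $u,v$ follow $A$, and suppose $v\to e\in A$. Rotate $A$ to
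$e^+,e^-,e$. Then $e,u,v$ is a cyclic triple, so $e^-\to v$ by~\ref{med:b}. Any
two vertices of $A$ have the form $e,e^-$, which proves the first statement. The
second follows by mirror symmetry.

For~\ref{med:d}, we may rotate $A$ and $B$ independently, so by~\ref{med:c} the
arcs from $B$ to $A$ form a matching. After a matching is deleted from $K_{3,3}$,
a perfect matching remains.

For~\ref{med:e}, take a median order with the fewest cyclic triples, and let $A$
be one of them. By~\ref{med:b}, in no rotation of $A$ does a cyclic triple share
exactly two vertices with $A$. By~\ref{med:c}, at most one rotation has a cyclic
triple ending in the first position of $A$, and at most one has a cyclic triple
starting in the last position. So in some rotation $A$ meets no other cyclic
triple. Rotation does not affect triples disjoint from $A$, so by minimality $A$
already meets no other cyclic triple.
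\end{proof}

Dragani\'c et al.\ find one forward path through two thirds of the vertices.
Since our vertices carry weights, we need three walks at once.

\begin{lemma}\label{lem:three}
Every tournament has three forward walks such that each vertex lies on at least
two of them.
\end{lemma}

\begin{proof}
Say that \emph{stage $j$ is reached} if there are a median order
$x_1,\dots,x_m$ and three forward walks such that
\begin{itemize}
\item $A=\{x_{j-2},x_{j-1},x_j\}$ is a cyclic triple,
\item the walks end with the three different arcs of $A$, and
\item each of $x_1,\dots,x_j$ lies on at least two of the walks.
\end{itemize}
By convention stage $0$ is reached, with $A$ and the walks empty. Let $j$ be the
largest stage that is reached. Among the median orders which begin with
$x_1,\dots,x_j$, choose one in which a cyclic triple within $x_{j+1},\dots,x_m$
starts as early as possible, if any of them has such a triple.

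We claim that all of $A$ beats $u:=x_{j+1}$ and $v:=x_{j+2}$, as far as these
vertices exist. For $u$ this is Proposition~\ref{prop:med}\ref{med:b}. Suppose
that $v\to e\in A$. Then $e^+$ and $e^-$ beat $v$ by
Proposition~\ref{prop:med}\ref{med:c}. So we can extend the three walks as
follows, the new vertices being those after the bar:
\[
 \dots,e,e^+\mid u,v;\qquad
 \dots,e^+,e^-\mid v,e;\qquad
 \dots,e^-,e\mid u.
\]
These are forward walks, they cover each of $u$ and $v$ twice, and they end with
the three arcs of the directed triangle $e,u,v$. Rotating $A$ so that $e$ comes
last, we see that stage $j+2$ is reached. This contradiction proves the claim.

If there is no cyclic triple within $x_{j+1},\dots,x_m$, then we append all these
vertices to each walk and are done. Otherwise let
$B=\{x_{i+1},x_{i+2},x_{i+3}\}$ be the first such triple, and append
$x_{j+1},\dots,x_i$ to each walk. We show that the three arcs of $B$ can now be
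appended, one to each walk. Then stage $i+3$ is reached, which is again a
contradiction.

By Proposition~\ref{prop:med}\ref{med:b}, the last vertex of each walk beats all
of $B$. So we only need the penultimate vertex, if there is one, to beat the
first vertex of the appended arc. If $i=j$, this holds because $A\Rightarrow B$.
If $i=j+1$, the penultimate vertices are the vertices of $A$, and we distribute
the arcs of $B$ according to Proposition~\ref{prop:med}\ref{med:d}. If
$i\ge j+2$, the penultimate vertex is $x_{i-1}$. Were it beaten by some $e\in B$,
a rotation of $B$ would produce the cyclic triple $x_{i-1},x_i,e$, contrary to
our choice of the order.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tour}]
Let $y$ be an admissible weighting of $T$. By Lemma~\ref{lem:phi}\ref{phi:b},
any three or four vertices have weight at most $3$, so let $m\ge5$. The claimed
bounds are non-decreasing in $m$. Hence by induction we may delete any vertex of
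non-positive weight, and we assume that $y$ is positive.

\begin{fact}\label{fac:walk}
The vertex set of a forward walk has weight at most $3$.
\end{fact}

\begin{proof}[Proof of Fact~\ref{fac:walk}]
This is clear if the set has at most three elements. Otherwise pass to a shortest
segment of the walk with the same vertex set. Its first and last vertices occur
in it only once, so read cyclically it is a closed $2$-walk. Only the three pairs
which go from its end to its beginning can be backward.
\end{proof}

Lemma~\ref{lem:three} and Fact~\ref{fac:walk} give $2y(T)\le9$. It remains to
treat $5\le m\le8$, for which we need two further kinds of closed walk.

\begin{fact}\label{fac:two}
If $A$ and $B$ are disjoint directed triangles, then $y(A)+y(B)\le3$.
\end{fact}

\begin{proof}[Proof of Fact~\ref{fac:two}]
Choose $a\in A$ and $b\in B$ uniformly and independently, and consider the closed
$2$-walk $(a,b,a^+,b^+,a^-,b^-)$. All pairs at distance two are forward. Let $p$
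be the proportion of the nine arcs between $A$ and $B$ that leave $B$. The
expected number of backward pairs at distance one is $3p+3(1-p)=3$.
\end{proof}

\begin{fact}\label{fac:comb}
If $A$ is a cyclic triple of a median order, then
$y(T)+\frac13(m-5)\,y(A)\le m-2$.
\end{fact}

\begin{proof}[Proof of Fact~\ref{fac:comb}]
Put $j:=m-3\ge2$. Let $z_1,\dots,z_j$ list the vertices after $A$, in order,
followed by the vertices before $A$, in order. Repeat the pattern
\[ *,\,*,\,z_1,\,*,\,z_2,\,*,\,\dots,\,*,\,z_j \]
three times, and fill in the stars by going round the directed triangle $A$ from
a uniformly random starting vertex. This gives a closed $2$-walk. The pattern has
$j+1$ stars, so the walk has weight $3y(T)+(j-2)y(A)$.

We bound the expected number of backward pairs per repetition. Two stars at
distance at most two form a forward pair. Let $p(z)$ be the proportion of $A$
that $z$ beats. A star shortly before $z$ contributes $p(z)$, and a star shortly
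after $z$ contributes $1-p(z)$. The only other pairs are the $(z_i,z_{i+1})$ with
$i<j$. So the expectation is
\[
 j+p(z_1)+\big(1-p(z_j)\big)+\big|\{i<j: z_{i+1}\to z_i\}\big|.
\]
By Proposition~\ref{prop:med}, we have $p(z_1)=0$ unless $A$ is at the end of the
order, and $p(z_j)=1$ unless $A$ is at the beginning. The last term is zero in
these two cases and at most one otherwise. Hence the expectation is at most
$j+1=m-2$, and admissibility gives the claim.
\end{proof}

Fix a median order whose cyclic triples are pairwise disjoint, and let $h$ be
their number. Read cyclically, this order has at most $3+h$ backward pairs, so
\begin{equation}\label{eq:h}
 y(T)\le3+h.
\end{equation}
We may thus assume that there is a cyclic triple. Let $A$ be the first one, and
put $\alpha:=y(A)/3$.

If $m=5$, then Fact~\ref{fac:comb} gives $y(T)\le3$. If $m=6$, it gives
$y(T)\le4-\alpha$. Deleting a lightest vertex of $A$ and using the case $m=5$, we
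also have $y(T)\le3+\alpha$. Hence $y(T)\le7/2$.

Now let $m\in\{7,8\}$. By~\eqref{eq:h} we may assume that there is a second
cyclic triple $B$. Put $\alpha':=y(B)/3$, so that $\alpha+\alpha'\le1$ by
Fact~\ref{fac:two}. Call the one or two vertices outside $A\cup B$
\emph{singles}. We distinguish two cases.

\smallskip
{\sl Case 1:} two singles $p,q$, in this order, directly precede a cyclic triple
in which some vertex $e$ beats $p$, or the mirror image of this occurs. By mirror
symmetry we may assume the former. Rotate the triple to $e,u,v$. Then $p,q,e$ is
also a cyclic triple, so $p\to u$.

Suppose that $\{e,u,v\}=A$, so that the order is $p,q,e,u,v,B$ and
$A\Rightarrow B$. For $b\in B$ consider the closed $2$-walk
\[ (p,\,q,\,u,\,v,\,b,\,e,\,b^+). \]
Since $v\to e$ and $e\to p$, all its pairs other than $(b,e)$, $(b^+,p)$ and
$(b^+,q)$ are forward. It misses only $b^-$. Averaging over $b$ gives
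$y(T)\le3+\alpha'\le4$.

If $\{e,u,v\}=B$, then the order is $A,p,q,e,u,v$. It consists of the cyclic
triples $A$ and $\{p,q,e\}$ followed by $u,v$, where $v\to e$. This is the mirror
image of the configuration just treated, so $y(T)\le3+\alpha\le4$.

\smallskip
{\sl Case 2:} Case~1 does not occur. Replace each of $A$ and $B$ in the order by
one of its arcs. By Proposition~\ref{prop:med}\ref{med:a} and~\ref{med:b}, a pair
at distance at most two in the resulting sequence is forward unless a single lies
between its two vertices. If one of these two vertices is a single as well, then
the pair is forward because we are not in Case~1.

The only other possibility is that exactly one vertex separates $A$ from $B$. We
then need the last vertex of the arc of $A$ to beat the first vertex of the arc
of $B$. By Proposition~\ref{prop:med}\ref{med:d}, we can pair the three arcs of
$A$ with the three arcs of $B$ so that this holds. If $A$ and $B$ are not
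separated in this way, we pair the arcs arbitrarily.

We obtain three forward walks which all contain the singles, such that each
vertex of $A\cup B$ is missed exactly once. By Fact~\ref{fac:walk},
$y(T)\le3+\alpha+\alpha'\le4$.
\end{proof}

\section{The extremal graphs}\label{sec:ext}

To prove Lemma~\ref{lem:ext} we distribute the backward arcs among the triples of
consecutive vertices of the cycle, and compare the share of each triple with a
term of a telescoping sum.

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Let $r\in\{2,3\}$, and let $H$ be a Hamilton $2$-cycle of $G_r(n,d)$. For
adjacent vertices put $[u,v]:=1$ if $v\to u$, and $[u,v]:=0$ otherwise. For
consecutive vertices $u,v,w$ of $H$ let
\[ c(u,v,w):=[u,v]+[v,w]+2[u,w]. \]
The sum of $c$ over all $n$ consecutive triples is $2\back(H)$.

Define functions $g$ and $g'$ on the vertices as follows. On $B_i$ let $g=i$ and
$g'=i-1$. On $Z$ let $g=g'=r$, and on $I$ let $g=g'=0$. The sum of $g(u)-g'(w)$
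over all consecutive triples is then $|B_1\cup\dots\cup B_r|$. We claim that each
triple which avoids $I$ satisfies
\begin{equation}\label{eq:triple}
 c(u,v,w)\ge g(u)-g'(w).
\end{equation}
If $u$ is in an earlier block than $w$, or if both are in $Z$, then the
right-hand side is at most $0$. If $u$ is in a later block than $w$, then
$[u,w]=1$ and $[u,v]+[v,w]\ge1$, so $c(u,v,w)\ge3\ge r$. Finally, let $u$ and $w$
lie in the same cyclic block, so that the right-hand side is $1$. If $v$ lies in
another block, then $[u,v]+[v,w]=1$. Otherwise $u,v,w$ form a directed triangle,
and at least one of the three pairs is backward. This proves~\eqref{eq:triple}.

For $r=3$, summing~\eqref{eq:triple} gives $2\back(H)\ge\min(9d,n)$.

Now let $r=2$. Consider $s\in I$, and let $p,q,s,p',q'$ be consecutive on $H$. As
$I$ is independent, none of $p,q,p',q'$ is in $I$, so $s$ beats all of them.
Outside $I$ the function $g$ takes only the values $1$ and $2$, and we have
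$[u,v]\ge g(u)-g(v)$ and $g'\ge g-1$. Hence the sum of $c$ over the three triples
containing $s$ is
\begin{align*}
 4+[p,q]+2[q,p']+[p',q']
 &\ge4+g(p)+g(q)-g(p')-g(q')\\
 &\ge2+g(p)+g(q)-g'(p')-g'(q').
\end{align*}
The last expression is $2$ more than the sum of $g(u)-g'(w)$ over these triples.
No triple contains two vertices of $I$, so
\[ 2\back(H)\ge|B_1\cup B_2|+2d=\min(8d,n+d).\qedhere \]
\end{proof}

\section{Concluding remarks}

\paragraph{\bf The error term.}
Our lower bounds have no error term, but our upper bounds are only asymptotic. In
particular, for $d=o(n)$ they say no more than $\beta_k(n,d)=o(n)$. We expect
that for linear $d$ the error can be made constant.

\begin{conjecture}
For every $\mu>0$ there is $K$ such that $\beta_2(n,d)\le b(n,d)+K$ for all large
$n$ and all $d$ with $\mu n\le d\le n/3$.
\end{conjecture}

\paragraph{\bf Higher powers.}
For $k\ge3$, Theorem~\ref{thm:power} reduces each value of $d/n$ to a finite
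computation, but we have a closed form only when $d\ge n/(k+2)$. The exponential
bound on $\phi_k$ cannot be improved beyond the value of $C$. Indeed, Erd\H{o}s
and Moser~\cite{EM} showed that some tournament on $m=\lfloor2^{k/2}\rfloor$
vertices has no transitive subtournament on $k+1$ vertices. In a closed $k$-walk
of this tournament any $k+1$ consecutive terms include a backward pair, and each
pair lies in at most $k$ such windows. So the constant weighting $1/k$ is
admissible, and $\phi_k(m)\ge m/k$ whenever $m\ge k+1$. The function $\phi_2$ is
constant from $9$ onwards. We do not know whether every $\phi_k$ is eventually
constant.

\appendix

\section{Proof of Lemma~\ref{lem:emb}}

We use the following connecting lemma, which goes back to Koml\'os, S\'ark\"ozy
and Szemer\'edi~\cite{KSSapprox}; see also~\cite{DRRS}.

\begin{lemma}[Connecting Lemma]\label{lem:con}
Let $k\ge2$ and $\gamma>0$, and let $H$ be a graph of sufficiently large order
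$n$ with $\delta(H)\ge(\frac k{k+1}+\gamma)n$. For any two disjoint ordered
$k$-cliques $K$ and $K'$ of $H$, some $k$-path starts with $K$ and ends with
$K'$.
\end{lemma}

A simple case of the absorbing method of R\"odl, Ruci\'nski and
Szemer\'edi~\cite{RRS} strengthens this as follows.

\begin{lemma}\label{lem:span}
In Lemma~\ref{lem:con} the $k$-path can be chosen to contain all vertices of $H$.
\end{lemma}

\begin{proof}
Choose disjoint sets $Q_1,Q_2$ of size $\lfloor\sqrt n\rfloor$ outside $K\cup K'$
such that every vertex has at least $(\frac k{k+1}+\frac\gamma2)|Q_i|$ neighbours
in each $Q_i$. By Chernoff's inequality a random choice works. Put
$Q:=Q_1\cup Q_2$.

Any $k+1$ vertices have at least $\gamma n$ common neighbours. We can therefore
grow a $k$-path $P$ greedily from $K$, avoiding $Q\cup K'$, by appending $2k$ new
neighbours of $v$ for each $v\in Q$ in turn. Each $v\in Q$ can be inserted in the
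middle of its $2k$ vertices. Any set of these insertions leaves a $k$-path with
the same first $k$ and last $k$ vertices.

By Theorem~\ref{thm:KSS}, the vertices outside $V(P)\cup Q\cup K'$ are spanned by
a $k$-path $P'$. Apply Lemma~\ref{lem:con} to the graph induced by $Q_1$, the
last $k$ vertices of $P$ and the first $k$ vertices of $P'$, to join $P$ to $P'$.
Join $P'$ to $K'$ through $Q_2$ in the same way. Finally, insert the unused
vertices of $Q$ into $P$.
\end{proof}

We also need the Key Lemma of~\cite{KS} in the following form. For all $\rho>0$
and $\Delta$ there is $\eps'>0$ with this property. Suppose that the vertices of
a graph $R$ are disjoint sets of a large common size $s'$, and that its edges are
$\eps'$-regular pairs of density at least $\rho/2$. Let $F$ have maximum degree
at most $\Delta$, and let $\psi\colon F\to R$ be a homomorphism which sends at
most $\eps's'$ vertices to each set. Then $F$ has an embedding which maps each
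vertex $v$ into $\psi(v)$.

\begin{proof}[Proof of Lemma~\ref{lem:emb}]
Choose constants, each sufficiently small in terms of those before it, with
\[ \tfrac1k,\gamma,\eta,\rho\gg\mu\gg\xi\gg\eps. \]
Given $t_1$, choose $\zeta\ll\eps,1/t_1$, and let $n$ be large. Let $s$ be the
size of the clusters, and put $q:=\lfloor\zeta s\rfloor$. By choosing at random,
we find a set $X$ of $\lfloor\mu n\rfloor$ vertices which contains at most
$(\mu+\xi)s$ vertices of each cluster, and in which every vertex of $G$ has at
least $(\frac k{k+1}+\frac\gamma2)|X|$ neighbours.

Take numbers $\lambda_W$ as in~\eqref{eq:dual}. For each short walk $W$ we embed
\[ \big\lfloor(1-\mu-2\xi)\lambda_Ws/q\big\rfloor \]
$k$-paths, each following the sequence of clusters obtained by repeating $W$
exactly $q$ times. These paths are to be disjoint from each other and from $X$,
and to use only arcs whose direction agrees with the corresponding arc of $R$.

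The number and the lengths of the short walks are bounded in terms of $t_1$ and
$k$. So by~\eqref{eq:dual} and the choice of $\zeta$, the paths together require
between $(1-\mu-3\xi)s$ and $(1-\mu-2\xi)s$ vertices of each cluster. Thus at
every step we can choose $\lceil\xi s\rceil$ unused vertices outside $X$ in each
cluster. Along the arcs of $R$, these sets form $(2\eps/\xi)$-regular pairs of
density at least $\rho/2$. A single path has maximum degree $2k$ and needs at
most $t^kq$ vertices of any cluster, so the Key Lemma embeds it.

Call the resulting paths $P_1,\dots,P_p$. Each has at least $q$ vertices, so $p$
is bounded independently of $n$. A path which follows $W$ has at most
$q\back(W)$ backward arcs. Hence the number of backward arcs in all the paths is
at most
\[ s\sum_W\lambda_W\back(W)\le\fb_k(R)\,n/t. \]

Let $U$ be the set of vertices on none of the paths. Then $X\subseteq U$ and
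$|U\setminus X|\le5\xi n$. So $|U|\le2\mu n$, and every vertex has at least
$(\frac k{k+1}+\frac\gamma3)|U|$ neighbours in $U$. A random partition gives sets
$U_1,\dots,U_p$ of almost equal size such that every vertex has at least
$(\frac k{k+1}+\frac\gamma4)|U_i|$ neighbours in each $U_i$.

For each $i$, taken modulo $p$, apply Lemma~\ref{lem:span} to the underlying
graph on $U_i$, the last $k$ vertices of $P_i$ and the first $k$ vertices of
$P_{i+1}$. This joins $P_i$ to $P_{i+1}$ through all of $U_i$, and we obtain a
Hamilton $k$-cycle which traverses each $P_i$ in its given direction. Each arc of
this $k$-cycle lies in some $P_i$ or meets $U$, and at most $2k|U|\le\eta n$ of
its arcs meet $U$. The lemma follows.
\end{proof}

\end{document}
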